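\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\dvol}{dvol}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The existence criterion for the weighted Yamabe problem]{A short proof of the existence criterion for the weighted Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case proved that the weighted Yamabe constant of a compact smooth metric measure space is at most that of Euclidean space, and that it is attained by a positive smooth function when the inequality is strict.  We prove this theorem by the direct method for every dimensional parameter $m\in[0,\infty]$.  The denominator of the weighted Yamabe quotient is a convex function of a suitable density, and this allows one partition of unity to bound all minimizing sequences.  No entropy functional, blow-up analysis, or knowledge of the Euclidean extremals is needed.
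\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The weighted Yamabe constants of Case~\cite{Case2013,Case2015} form a family of conformal invariants, indexed by $m\in[0,\infty]$, which joins the Yamabe constant to Perelman's $\nu$-entropy~\cite{Perelman}.  The basic existence theorem for this family states that a minimizer exists whenever the constant lies below its Euclidean value.  The aim of this article is to give a short and elementary proof of that theorem.

We begin with the Euclidean value.  Throughout, $n\geq3$ and $2^\ast=\frac{2n}{n-2}$, and compact manifolds are connected and without boundary.  Set
\[ p=\frac{2(m+n-1)}{m+n-2}, \qquad q=\frac{2(m+n)}{m+n-2}, \]
with $p=q=2$ if $m=\infty$.  Thus $2\leq p\leq q\leq 2^\ast$, and $q<2^\ast$ exactly when $m>0$.  For a function $u\not\equiv0$ on a Riemannian $n$-manifold, define $S(u)>0$ by
\begin{equation}
\label{eqn:S}
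S(u)^2=
\begin{cases}
\displaystyle\left(\int\lv u\rv^q\right)^{\frac{2m+n-2}{n}}\left(\int\lv u\rv^p\right)^{-\frac{2m}{n}}, & m<\infty,\\[3ex]
\displaystyle\lV u\rV_2^2\,\exp\left(\frac{2}{n}\int\frac{u^2}{\lV u\rV_2^2}\log\frac{u^2}{\lV u\rV_2^2}\right), & m=\infty,
\end{cases}
\end{equation}
where the Riemannian measure is used, and put $S(0)=0$.  The weighted Yamabe constant $\Lambda_{m,n}$ of Euclidean space is the largest constant such that
\begin{equation}
\label{eqn:euclidean}
\Lambda_{m,n}\,S(f)^2\leq\lV\nabla f\rV_2^2 \qquad\text{for all } f\in C_c^1(\bR^n).
\end{equation}
This is the sharp Sobolev inequality~\cite{Aubin1976s,Talenti} if $m=0$, a sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault~\cite{DelPinoDolbeault} if $0<m<\infty$, and the sharp logarithmic Sobolev inequality~\cite{Weissler} if $m=\infty$.  These references compute $\Lambda_{m,n}$, but we use only its definition.

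A \emph{smooth metric measure space} $(M^n,g,e^{-\phi}\dvol,m)$ consists of a Riemannian manifold, a measure $d\nu=e^{-\phi}\dvol$ with $\phi\in C^\infty(M)$, and a parameter $m\in[0,\infty]$; one requires $\phi=0$ if $m=0$.  Let
\[ I(w)=\int_M\left(\lv\nabla w\rv^2+\frac{m+n-2}{4(m+n-1)}R_\phi^mw^2\right)d\nu, \]
where $R_\phi^m=R+2\Delta\phi-\frac{m+1}{m}\lv\nabla\phi\rv^2$ is the weighted scalar curvature.  Here $R_\phi^0=R$, and for $m=\infty$ the coefficients are replaced by their limits.  The \emph{weighted Yamabe quotient} is
\[ \mQ(w)=I(w)\left(\int_M\lv w\rv^pe^{\phi/m}\,d\nu\right)^{\frac{2m}{n}}\left(\int_M\lv w\rv^q\,d\nu\right)^{-\frac{2m+n-2}{n}} \]
if $m<\infty$, the middle factor being $1$ if $m=0$, and
\[ \mQ(w)=\frac{I(w)}{\lV w\rV_{L^2(\nu)}^2}\exp\left(-\frac{2}{n}\int_M\frac{w^2}{\lV w\rV_{L^2(\nu)}^2}\log\frac{w^2e^{-\phi}}{\lV w\rV_{L^2(\nu)}^2}\,d\nu\right) \]
if $m=\infty$.  Its infimum over positive smooth functions is the \emph{weighted Yamabe constant} $\Lambda[g,e^{-\phi}\dvol,m]$.  The result we prove is~\cite[Theorem~1.2]{Case2015}.

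\begin{thm}[Case]
\label{thm:main}
Every compact smooth metric measure space $(M^n,g,e^{-\phi}\dvol,m)$, $m\in[0,\infty]$, satisfies
\[ \Lambda[g,e^{-\phi}\dvol,m]\leq\Lambda_{m,n}. \]
If $\Lambda[g,e^{-\phi}\dvol,m]<\Lambda_{m,n}$, then $\mQ(w)=\Lambda[g,e^{-\phi}\dvol,m]$ for some positive $w\in C^\infty(M)$.
\end{thm}

For $m=0$ this is due to Aubin~\cite{Aubin1976}, and Case quotes it.  For $m>0$ the exponents are subcritical, but a bound on $\mQ(w)$ does not by itself bound a normalized $w$ in $W^{1,2}(M)$.  Case treats the three possible signs of the weighted Yamabe constant separately.  His main step is to introduce a $\mW$-functional with a scale parameter $\tau$, minimize it for each $\tau$, estimate the minimizers uniformly by Moser iteration, and analyze their blow-up limit as $\tau\to0$.  Later work, such as that of Mu\~noz Posso~\cite{MunozPosso}, applies the theorem as stated by Case, and we know of no other written proof.

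Our approach is to minimize the quotient itself.  A change of variables turns $\mQ$ into $E(u)/S(u)^2$, where $E(u)=\int(\lv\nabla u\rv^2+hu^2)$ for a smooth function $h$.  The key observation is that $S(u)^p$ is a convex, homogeneous function of $\lv u\rv^p$, and hence is subadditive.  With a partition of unity $\sum\eta_i^p=1$ in volume-preserving charts, this shows in a few lines that for every $\lambda<\Lambda_{m,n}$ there is a constant $B$ such that
\begin{equation}
\label{eqn:almost_sharp}
\lambda\,S(u)^2\leq E(u)+B\lV u\rV_2^2 \qquad\text{for all } u\in C^\infty(M).
\end{equation}
Below the Euclidean threshold, \eqref{eqn:almost_sharp} immediately bounds every $L^2$-normalized minimizing sequence in $W^{1,2}(M)$, whatever the sign of the weighted Yamabe constant.  The Euler--Lagrange equation enters only at the end, to show that the minimizer is smooth and positive.

Neither the inequality~\eqref{eqn:almost_sharp} nor the idea of proving such inequalities by partitions of unity is new.  For $m=0$ both the inequality and its use in the Yamabe problem go back to Aubin~\cite{Aubin1976,Aubin1976s}.  For $0<m<\infty$, Ceccon and Montenegro~\cite{CecconMontenegro2008} state it, without details, as a consequence of the method used by Druet, Hebey and Vaugon~\cite{DruetHebeyVaugon} for Nash's inequality; see also Brouttelande~\cite{Brouttelande}.  They then prove by blow-up the much harder fact that $\lambda=\Lambda_{m,n}$ is allowed.  For $m=\infty$ they obtain~\eqref{eqn:almost_sharp}, again with its endpoint, by a further blow-up analysis, and they remark that local-to-global arguments seem unsuited to that case~\cite{CecconMontenegro2013}.  What we add is a single convexity argument for all $m\in[0,\infty]$, and the observation that it replaces the whole analysis of the $\mW$-functional.  No result of these papers, or of~\cite{Case2015}, is used below.  Apart from the Sobolev and Rellich theorems and linear elliptic theory, we quote only the Brezis--Lieb lemma and Trudinger's regularity theorem, and these only for $m=0$.

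The remaining sections are arranged in the following way.

In Section~\ref{sec:quotient} we remove the weight from the quotient and prove that $S^p$ is subadditive.

In Section~\ref{sec:model} we compare $M$ with Euclidean space, obtaining the upper bound in Theorem~\ref{thm:main} and the inequality~\eqref{eqn:almost_sharp}.

In Section~\ref{sec:existence} we construct the minimizer and complete the proof of Theorem~\ref{thm:main}.

\section{The weighted Yamabe quotient}
\label{sec:quotient}

This section contains the two properties of $\mQ$ on which the proof rests.  The first is a special case of its conformal invariance~\cite{Case2013,Case2015}, which we verify directly.

\begin{lem}
\label{lem:reduction}
Let $(M^n,g,e^{-\phi}\dvol,m)$ be a compact smooth metric measure space.  There are a metric $\hat g$ and functions $\psi,h\in C^\infty(M)$ such that, for all positive $w\in C^\infty(M)$, the function $u=e^{-\psi}w$ satisfies
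\begin{equation}
\label{eqn:Q}
\mQ(w)=Q(u):=\frac{E(u)}{S(u)^2}, \qquad E(u):=\int_M\left(\lv\nabla u\rv^2+hu^2\right),
\end{equation}
where $E$ and $S$ are computed with respect to $\hat g$.
\end{lem}

\begin{proof}
If $m=0$, take $\hat g=g$, $\psi=0$ and $h=\frac{n-2}{4(n-1)}R$.  Otherwise take $\hat g=e^{2\phi/m}g$ and $\psi=\frac{m+n-2}{2m}\phi$; for $m=\infty$ this means $\hat g=g$ and $\psi=\phi/2$.  Then
\[ u^q\dvol_{\hat g}=w^q\,d\nu, \qquad u^p\dvol_{\hat g}=w^pe^{\phi/m}\,d\nu, \]
and $u^2=w^2e^{-\phi}$ if $m=\infty$.  Hence $\mQ(w)=I(w)/S(u)^2$.  Moreover,
\begin{align*}
\int_M\lv\nabla u\rv_{\hat g}^2\dvol_{\hat g} & =\int_M\lv\nabla w-w\nabla\psi\rv_g^2\,d\nu \\
& =\int_M\Bigl(\lv\nabla w\rv_g^2+\bigl(\Delta_g\psi-\lp\nabla\phi,\nabla\psi\rp_g+\lv\nabla\psi\rv_g^2\bigr)w^2\Bigr)d\nu .
\end{align*}
This differs from $I(w)$ by the integral of $u^2$ against a fixed smooth function, which defines $h$.
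\end{proof}

From now on we work on $(M,\hat g)$ with its Riemannian measure, and we write $\Lambda=\Lambda[g,e^{-\phi}\dvol,m]$.

By the Sobolev embedding and the bound $\lv t^2\log t^2\rv\leq C_r(1+\lv t\rv^r)$, valid for every $r>2$, the functional $S$ is continuous on $W^{1,2}(M)\setminus\{0\}$.  If $m>0$, then only exponents smaller than $2^\ast$ are involved, so Rellich's theorem gives
\begin{equation}
\label{eqn:weak_continuity}
S(u_k)\to S(u) \qquad\text{whenever } u_k\rightharpoonup u\not\equiv0 \text{ weakly in } W^{1,2}(M).
\end{equation}
If $u\not\equiv0$ is smooth, then $Q(\sqrt{u^2+\delta})\leq Q(u)+o(1)$ as $\delta\to0^+$.  Since smooth functions are dense, it follows that for every $m$,
\begin{equation}
\label{eqn:inf}
\Lambda=\inf\left\{Q(u)\colon 0\not\equiv u\in W^{1,2}(M)\right\}.
\end{equation}

The second property is the subadditivity of $S^p$.

\begin{lem}
\label{lem:subadditive}
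If $u,u_1,\dotsc,u_J\in C^0(M)$ satisfy $\lv u\rv^p=\sum_i\lv u_i\rv^p$, then
\[ S(u)^p\leq\sum_iS(u_i)^p . \]
\end{lem}

\begin{proof}
We may assume that none of the functions is identically zero.  Let $\rho_u=\lv u\rv^p/\lV u\rV_p^p$.  Since $q(2m+n-2)=2mp+2n$ for $m<\infty$, the definition~\eqref{eqn:S} can be written
\[ S(u)^p=\lV u\rV_p^p\,\Phi(\rho_u), \qquad
\Phi(\rho):=\begin{cases} \lV\rho\rV_{q/p}^{1+mp/n}, & m<\infty,\\[1ex] \exp\left(\frac{2}{n}\int\rho\log\rho\right), & m=\infty. \end{cases} \]
In both cases $\Phi$ is an increasing convex function of a convex functional, and so is convex.  Now $\rho_u=\sum t_i\rho_{u_i}$, where the numbers $t_i=\lV u_i\rV_p^p/\lV u\rV_p^p$ sum to one.  Therefore $\Phi(\rho_u)\leq\sum t_i\Phi(\rho_{u_i})$.  Multiply by $\lV u\rV_p^p$.
\end{proof}

\section{Comparison with Euclidean space}
\label{sec:model}

We pass between $M$ and $\bR^n$ using charts which preserve volume exactly.  In such a chart, $S$ and $\lV\cdot\rV_2$ take the same value on a compactly supported function whether they are computed on $M$ or on $\bR^n$.  We write $D$ for the Euclidean gradient.

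\begin{lem}
\label{lem:charts}
Given $\varepsilon>0$, every point of $M$ is the center of a chart $x\colon U\to\bR^n$ in which $\dvol=dx$ and
\[ (1+\varepsilon)^{-1}\lv\nabla f\rv\leq\lv Df\rv\leq(1+\varepsilon)\lv\nabla f\rv \qquad\text{for all } f\in C^1(U). \]
\end{lem}

\begin{proof}
Take normal coordinates $y$ at the point and write $\dvol=\theta(y)\,dy$.  Set $x_1=\int_0^{y_1}\theta(t,y_2,\dotsc,y_n)\,dt$ and $x_j=y_j$ for $j\geq2$.  The Jacobian matrix of $y\mapsto x$ has determinant $\theta$ and is the identity at the origin.  Thus $\dvol=dx$ and the metric is Euclidean at $x=0$, so any sufficiently small $U$ will do.
\end{proof}

The upper bound follows by shrinking a Euclidean test function into one chart.

\begin{prop}
\label{prop:upper}
It holds that $\Lambda\leq\Lambda_{m,n}$.
\end{prop}

\begin{proof}
Let $0\not\equiv f\in C_c^1(\bR^n)$ and $f_r(x)=f(x/r)$.  By~\eqref{eqn:S}, $S(f_r)^2=r^{n-2}S(f)^2$.  For small $r>0$ we may regard $f_r$ as a function on $M$ supported in a chart from Lemma~\ref{lem:charts}.  Then~\eqref{eqn:inf} gives
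\[ \Lambda\leq Q(f_r)\leq\frac{(1+\varepsilon)^2\lV Df\rV_2^2+r^2\lV h\rV_\infty\lV f\rV_2^2}{S(f)^2}. \]
Let $r\to0$, then let $\varepsilon\to0$, and take the infimum over $f$.
\end{proof}

In the other direction, Lemma~\ref{lem:subadditive} lets us apply~\eqref{eqn:euclidean} one chart at a time.

\begin{prop}
\label{prop:almost_sharp}
For every $\lambda<\Lambda_{m,n}$ there is a constant $B$ such that~\eqref{eqn:almost_sharp} holds.
\end{prop}

\begin{proof}
Choose $\varepsilon>0$ with $\lambda\leq(1+\varepsilon)^{-3}\Lambda_{m,n}$.  Cover $M$ by finitely many charts $U_i$ from Lemma~\ref{lem:charts}, let $\{\chi_i\}$ be a subordinate partition of unity, and put $\eta_i=\chi_i/(\sum_j\chi_j^p)^{1/p}$.  Then $0\leq\eta_i\in C_c^1(U_i)$ and $\sum\eta_i^p=1$.

Let $u\in C^\infty(M)$.  Since $p\geq2$, H\"older's inequality for the measure $\lv\nabla u\rv^2\dvol$ gives
\[ \sum_i\lV\eta_i\nabla u\rV_2^p\leq\sum_i\lV\nabla u\rV_2^{p-2}\int_M\eta_i^p\lv\nabla u\rv^2=\lV\nabla u\rV_2^p . \]
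Using in turn Lemma~\ref{lem:subadditive}, the inequality~\eqref{eqn:euclidean} in each chart, and the triangle inequality together with the last display, we obtain
\begin{align*}
\Lambda_{m,n}^{1/2}\,S(u) & \leq\Lambda_{m,n}^{1/2}\Bigl(\sum_iS(\eta_iu)^p\Bigr)^{1/p} \\
& \leq(1+\varepsilon)\Bigl(\sum_i\lV\nabla(\eta_iu)\rV_2^p\Bigr)^{1/p} \\
& \leq(1+\varepsilon)\bigl(\lV\nabla u\rV_2+K\lV u\rV_2\bigr),
\end{align*}
where $K=\sum_i\lV\nabla\eta_i\rV_\infty$.  Squaring and using $(a+b)^2\leq(1+\varepsilon)(a^2+b^2/\varepsilon)$ yields~\eqref{eqn:almost_sharp} with $B=K^2/\varepsilon+\lV h\rV_\infty$.
\end{proof}

\section{Existence and regularity of minimizers}
\label{sec:existence}

We first find a minimizer in $W^{1,2}(M)$, and then show that it is smooth and positive.  When $m=0$ we need the Brezis--Lieb lemma~\cite{BrezisLieb}: if $\{u_k\}$ is bounded in $L^q$ and $u_k\to u$ almost everywhere, then $\lV u_k\rV_q^q-\lV u_k-u\rV_q^q\to\lV u\rV_q^q$.  We use it in the same way as Brezis and Nirenberg~\cite{BrezisNirenberg}.

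\begin{prop}
\label{prop:existence}
If $\Lambda<\Lambda_{m,n}$, then there is a nonnegative $u\in W^{1,2}(M)\setminus\{0\}$ with $Q(u)=\Lambda$.
\end{prop}

\begin{proof}
Fix $\Lambda<\lambda'<\lambda<\Lambda_{m,n}$.  Since $Q$ is homogeneous of degree zero, there are positive smooth functions $u_k$ with $\lV u_k\rV_2=1$ and $\lambda'\geq Q(u_k)\to\Lambda$.  By Proposition~\ref{prop:almost_sharp},
\[ \lambda\,S(u_k)^2-B\leq E(u_k)\leq\lambda'S(u_k)^2 . \]
Hence $S(u_k)^2\leq B/(\lambda-\lambda')$, and so $E(u_k)$ is bounded.  Thus $\{u_k\}$ is bounded in $W^{1,2}(M)$.  After passing to a subsequence, $u_k\to u$ weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere.  In particular,
\[ u\geq0, \qquad \lV u\rV_2=1, \qquad E(u)\leq\liminf E(u_k). \]
By~\eqref{eqn:inf}, it is enough to show that $Q(u)\leq\Lambda$.  If $m>0$, this is immediate from~\eqref{eqn:weak_continuity}.

Suppose that $m=0$, so that $S=\lV\cdot\rV_q$.  Let $a=\lV u\rV_q>0$ and pass to a subsequence for which $b=\lim\lV u_k-u\rV_q$ exists.  The Brezis--Lieb lemma gives
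\[ S(u_k)^2\to T:=(a^q+b^q)^{2/q}, \qquad a^2\leq T\leq a^2+b^2 . \]
Hence $\Lambda$ is finite and $E(u_k)\to\Lambda T$.  If $\Lambda\leq0$, then $E(u)\leq\Lambda T\leq\Lambda a^2$.  If $\Lambda>0$, then weak convergence and~\eqref{eqn:inf} give
\[ E(u)=\lim\bigl(E(u_k)-E(u_k-u)\bigr)\leq\Lambda(T-b^2)\leq\Lambda a^2 . \qedhere \]
\end{proof}

The regularity argument is standard.  For $m=\infty$ the positivity is due to Rothaus~\cite{Rothaus}, and is also an instance of the maximum principle of V\'azquez~\cite{Vazquez}; we include a proof.

\begin{lem}
\label{lem:regularity}
A nonnegative $u\in W^{1,2}(M)\setminus\{0\}$ with $Q(u)=\Lambda$ is smooth and positive.
\end{lem}

\begin{proof}
By~\eqref{eqn:inf}, the derivative of $Q(u+t\varphi)$ vanishes at $t=0$ for every $\varphi\in C^\infty(M)$.  Thus there are constants $c_1,c_2$ such that $u$ is a weak solution of
\begin{equation}
\label{eqn:euler}
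-\Delta u+hu=F(u), \qquad F(t)=\begin{cases} c_1t^{q-1}+c_2t^{p-1}, & m<\infty,\\ c_1t\log t+c_2t, & m=\infty, \end{cases}
\end{equation}
with $c_2=0$ if $m=0$.

We first show that $u\in C^2(M)$.  If $m=0$, then~\eqref{eqn:euler} is the Yamabe equation, and Trudinger~\cite{Trudinger} proved that its nonnegative weak solutions in $W^{1,2}(M)$ are smooth.  If $m>0$, then $\lv F(t)\rv\leq C(1+t^s)$ for some $1<s<2^\ast-1$.  Whenever $u\in L^r$ with $2^\ast\leq r<\infty$, the $L^r$-theory~\cite{GilbargTrudinger} gives $u\in W^{2,r/s}$.  The Sobolev embedding then improves the exponent $1/r$ by at least $\frac{2}{n}-\frac{s-1}{2^\ast}>0$, or gives $u\in L^{r'}$ for every finite $r'$.  After finitely many steps we find that $u\in C^1(M)$.  Hence $F(u)$ is H\"older continuous, and Schauder theory gives $u\in C^2(M)$.

We next show that $u>0$.  If $m<\infty$, then $\Delta u\leq Cu$, and the strong maximum principle applies.  If $m=\infty$, multiply $u$ by a constant so that $u\leq e^{-3}$.  Then~\eqref{eqn:euler} gives $\Delta u\leq Au\log(1/u)$ for some $A>0$.  On $(0,e^{-2})$ the function $\Psi(t)=1/\log(1/t)$ is increasing and concave, the function $t\log(1/t)$ is increasing, and $\Psi'(t)\,t\log(1/t)=\Psi(t)$.  Therefore, for $0<\delta<e^{-3}$, the function $z=\Psi(u+\delta)$ satisfies
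\[ \Delta z\leq\Psi'(u+\delta)\,\Delta u\leq Az . \]
Since $M$ is compact and connected, the Green's function of $A-\Delta$ is bounded below by a constant $c>0$.  Hence
\[ \min_Mz\geq c\int_M(Az-\Delta z)=cA\int_Mz . \]
Letting $\delta\to0$ and setting $\Psi(0)=0$ gives $\Psi(\min u)\geq cA\int\Psi(u)>0$, so $u>0$.

Finally, $F$ is smooth on $(0,\infty)$, so Schauder theory yields $u\in C^\infty(M)$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives $\Lambda\leq\Lambda_{m,n}$.  If the inequality is strict, then Proposition~\ref{prop:existence} and Lemma~\ref{lem:regularity} produce a positive $u\in C^\infty(M)$ with $Q(u)=\Lambda$.  By Lemma~\ref{lem:reduction}, the positive smooth function $w=e^\psi u$ satisfies $\mQ(w)=\Lambda$.
\end{proof}

\end{document}
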